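\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dets}{\mathrm{det}^*}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esssupp}{ess\,supp}
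\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Conditional full support and perfect prediction]{On conditional full support and perfect prediction of stable and L\'evy-driven processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G52, 60G25, 60G17; Secondary 60B11, 60G15, 91G15.}
\keywords{Conditional full support, small ball probability, stable measure, nonlinear prediction, stationary increments, exponential type, transaction costs.}

\begin{abstract}
We ask which processes with stationary increments have conditional full support in their own filtration. For Gaussian processes, for $\alpha$-stable processes with $\alpha\geqslant1$, and for a wider class of infinitely divisible processes, we show that there is only one obstruction: a continuous real-valued process of this kind has conditional full support on $[0,T]$ unless its path on $[0,T]$ determines its entire future. No moving average representation, causality, symmetry or moment condition is assumed. The proof rests on a structure theorem for such laws on a Banach space, by which their conditional supports are translates of a single deterministic subspace. We also give necessary and sufficient conditions for multivariate, discontinuous and non-stationary processes. Applications include a characterization of no-arbitrage under small transaction costs and a spectral criterion for Gaussian processes. The dichotomy fails for every $\alpha<1$.
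\end{abstract}

\maketitle

\section{Introduction}

The processes of interest in this paper are infinitely divisible and have stationary increments. A typical one is a stochastic integral
\begin{equation}\label{eq:integral}
X_t=\int_A f_t(s)\,M(\ud s),\quad t\geqslant0,
\end{equation}
of deterministic functions $f_t$ against an independently scattered random measure $M$ on a measurable space $A$, in the sense of Rajput and Rosi\'nski \cite{RR}. L\'evy-driven moving averages, causal or not, have this form. So do mixed moving averages, harmonizable processes, and the self-similar stable processes built from local times.

Suppose that $X$ has been observed on $[0,t_0]$. Which continuations on $[t_0,T]$ remain possible? If every uniform neighbourhood of every continuous continuation has positive conditional probability, for each $t_0<T$, then $X$ has the \emph{conditional small ball property} (CSBP) on $[0,T]$; see \cite{BSV,PSY}. For continuous $X$ this is the \emph{conditional full support} (CFS) property of Guasoni et al.\ \cite{GRS}. It excludes arbitrage under arbitrarily small transaction costs, whether or not $X$ is a semimartingale.

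The property has been established one class of processes at a time. Fractional Brownian motion was treated in \cite{GRS}, Brownian moving averages by Cherny \cite{Cherny}, and Brownian semistationary processes by Pakkanen \cite{Pakkanen}. For Gaussian processes with stationary increments, Gasbarra et al.\ \cite{GSZ} found one spectral condition that implies CFS and another that rules it out. Pakkanen, Sottinen and Yazigi \cite{PSY} obtained sufficient conditions for multivariate causal moving averages driven by L\'evy processes. All of these arguments use Gaussian conditioning, or a causal representation that splits the future into a known term and an independent one. Neither is available for a general stable process. Its conditional laws need not be stable, and its regressions need not be linear \cite[Chapters 4 and 5]{ST}.

We show that the question nevertheless has a general answer. Our standing assumption, the \emph{averaging property}, holds for all Gaussian processes and all $\alpha$-stable processes with $\alpha\geqslant1$. It also holds for \eqref{eq:integral}, with arbitrary $f_t$, when $M$ is, for example, normal inverse Gaussian or tempered stable of index at least one. Our principal result, Theorem \ref{thm:dichotomy}, states the following for a continuous real-valued process with stationary increments and the averaging property:
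\begin{quote}
\emph{For every $T>0$, the process has CFS on $[0,T]$, or its path on $[0,T]$ determines its path on $[0,\infty)$.}
\end{quote}
Thus any randomness that survives the observation of $[0,T]$, however slight and however late, already forces full support. Theorem \ref{thm:multi} is the multivariate version. Theorem \ref{thm:linear} characterizes the CSBP for c\`adl\`ag processes without any stationarity.

These results are derived from Theorem \ref{thm:affine}, which concerns a random vector $(Y,Z)$ with the averaging property and $Z$ in a separable Banach space. It says that the support of the conditional law of $Z$ given $Y$ is a translate of a closed subspace that does not depend on $Y$. For Gaussian vectors this is classical. For stable vectors with trivial $Y$, it is due to de Acosta \cite{deAcosta} and Rajput \cite{Rajput77,Rajput93}. We have not found the conditional statement in the literature, and it is false for $\alpha<1$. The proof writes $(Y,Z)$ as a sum of many small independent copies of itself and resamples a selected set of them, in a way that leaves $Y$ unchanged. That sums of many small sets are nearly convex is an old principle, familiar from the theorems of Lyapunov and Shapley--Folkman; the resampling is what makes it usable under conditioning. Titchmarsh's convolution theorem then enters, as it does in \cite{Cherny,PSY}.

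Section \ref{sec:apps} contains applications. We characterize the existence of consistent price systems for all continuous processes with the averaging property, in any dimension. We show that a Gaussian process with stationary increments has CFS up to the exponential type of its spectral measure and not beyond it, which closes the gap between the two conditions of \cite{GSZ}. Among fractional stable motions, we find that the harmonizable one has CFS, whereas a continuous linear one has CFS only if it is causal. We also identify conditional supports in the Skorokhod space for a class of processes with jumps, a question raised in \cite[Remark 2.4]{PSY}. The averaging property excludes noise of finite variation, so our results do not contain the non-Gaussian theorem of \cite{PSY}. Example \ref{ex:small-alpha} shows that some such restriction is unavoidable.

The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Appendix \ref{app:conv} collects the facts on convolutions that we need, and Appendix \ref{app:type} proves a lemma on atomic spectral measures.

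\section{Preliminaries and main results}\label{sec:main}

\subsection{Notation and conventions}
Fix $d\in\N$. Throughout, $X=(X_t)_{t\geqslant0}$ is an $\R^d$-valued c\`adl\`ag process that is continuous in probability, with $X_0=0$. We put $\FF_t:=\sigma(X_s:s\leqslant t)$ and $\FF_\infty:=\sigma(X_s:s\geqslant0)$. All $\sigma$-algebras are completed. Once a horizon $T$ is fixed, we write
\[
Z^{t_0}:=(X_t-X_{t_0})_{t\in[t_0,T]},\quad 0\leqslant t_0<T.
\]

Let $C_0=C_0[t_0,T]$ and $D_0=D_0[t_0,T]$ consist of the continuous and the c\`adl\`ag $\R^d$-valued functions on $[t_0,T]$ that vanish at $t_0$. The sup norm is denoted by $\|\cdot\|$, and $D_0$ carries the Skorokhod $J_1$ metric, which is dominated by the sup norm. Adding a fixed element of $C_0$ is a homeomorphism of $D_0$, and open sup-norm balls centred in $C_0$ are open in $D_0$. Let $J(z)$ be the size of the largest jump of $z\in D_0$. Then
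\begin{equation}\label{eq:interpolate}
J(z)<\eps\quad\Longrightarrow\quad\|z-g\|\leqslant3\eps\ \text{ for some $g\in C_0$.}
\end{equation}
To see this, interpolate $z$ linearly along a partition on whose half-open cells $z$ oscillates by less than $\eps$.

The dual of $C_0$ is the space $\MM(t_0,T]$ of $\R^d$-valued finite signed measures on $(t_0,T]$. For $\nu\in\MM(t_0,T]$ and $z\in D_0$ we put $\nu(z):=\int\langle z(t),\nu(\ud t)\rangle$, and $|\nu|$ is the total variation of $\nu$. For functions on $[0,\infty)$ we write $(f*g)(t):=\int_0^tf(t-u)g(u)\,\ud u$. The \emph{convolution determinant} $\dets(G)$ of a square matrix $G$ of such functions is the usual determinant with products replaced by convolutions \cite[Definition 2.5]{PSY}.

Let $Z$ be a random element of a Polish space and let $Y$ be a random element or a $\sigma$-algebra. A \emph{conditional copy} of $Z$ given $Y$ is an element $Z'$, on an extended probability space, such that $Z$ and $Z'$ are independent and identically distributed given $Y$. A real random variable $g(Z)$ is measurable with respect to $Y$ if and only if $g(Z)=g(Z')$ a.s.

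\subsection{The averaging property}

\begin{definition}
A random element $W$ of a vector space has the \emph{averaging property} if there are $c>0$, positive numbers $a_n\to0$ and integers $m_n\geqslant c/a_n$ such that, for each $n$,
\begin{equation}\label{AVG}
W\overset{d}{=}a_n(W^1+\dots+W^{m_n})+R^n.\tag{AVG}
\end{equation}
Here $W^1,\dots,W^{m_n}$ are copies of $W$, the remainder $R^n$ is some random element of the same space, and all of these are independent. For a process, \eqref{AVG} refers to finite-dimensional distributions.
\end{definition}

An $\alpha$-stable law with $1\leqslant\alpha\leqslant2$ satisfies \eqref{AVG} with $a_n=n^{-1/\alpha}$, $m_n=n$ and a deterministic remainder. For other infinitely divisible laws, the relevant condition on a L\'evy measure $\Lambda$ is that, for some $c\in(0,1]$,
\begin{equation}\label{SCALE}
\Lambda(B)\geqslant cn\,\Lambda(nB)\quad\text{for all Borel sets $B$ and all $n\in\N$.}\tag{SCALE}
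\end{equation}
In \eqref{eq:integral} we allow $M$ to be vector-valued and $f_t$ to be matrix-valued. We take $M$ to be homogeneous: for a $\sigma$-finite measure $\varrho$ on $A$, the characteristic triplet of $M(F)$ is $\varrho(F)$ times a fixed triplet, whose L\'evy measure we call the L\'evy measure of $M$.

\begin{lemma}\label{lem:scale}
If the L\'evy measure of $M$ satisfies \eqref{SCALE}, then every process of the form \eqref{eq:integral} has the averaging property.
\end{lemma}

\begin{proof}
Let $W=(X_{t_1},\dots,X_{t_k})$ have characteristic function $\chi$, Gaussian covariance $\Sigma$ and L\'evy measure $\Lambda_W$. Away from the origin, $\Lambda_W$ is the image of $\Lambda\otimes\varrho$ under $(x,s)\mapsto(f_{t_1}(s)x,\dots,f_{t_k}(s)x)$. This map is linear in $x$, so $\Lambda_W$ satisfies \eqref{SCALE} with the same $c$.

Put $m:=\lfloor cn\rfloor$. The vector $n^{-1}(W^1+\dots+W^m)$ has Gaussian covariance $mn^{-2}\Sigma\leqslant\Sigma$ and L\'evy measure $m\Lambda_W(n\,\cdot)\leqslant\Lambda_W$. Hence $\chi(\theta)/\chi(\theta/n)^m$ is a characteristic function. These quotients are consistent as $t_1,\dots,t_k$ vary, so they define a process $R^n$. Finally, $m\geqslant cn/2$ for large $n$.
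\end{proof}

\begin{example}
Suppose that $\Lambda$ has the polar form
\[
\Lambda(B)=\int_{\{|u|=1\}}\int_0^\infty\mathbf{1}_B(ru)\,\frac{q(u,r)}{r^2}\,\ud r\,\zeta(\ud u).
\]
Substituting $r=ns$ shows that \eqref{SCALE} holds if $c\,q(u,r')\leqslant q(u,r)$ whenever $r\leqslant r'$. With $c=1$ these are the $1$-selfdecomposable laws of Maejima and Ueda \cite{MU}. They include the Gaussian laws and the stable and tempered stable laws of index $\alpha\geqslant1$. Allowing $c<1$ covers the normal inverse Gaussian and Meixner laws, for which $q(\pm1,\cdot)$ is continuous, has a positive limit at zero, and is eventually decreasing.
\end{example}

\subsection{Conditional supports and the conditional small ball property}

Our first main result describes the conditional supports of a law with the averaging property. It is proved in Section \ref{ssec:affine}.

\begin{theorem}[Conditional supports are affine]\label{thm:affine}
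Let $E$ be a separable Banach space, and let $(Y,Z)$ be a random element of $\R^\N\times E$ with the averaging property. Define the closed subspace
\begin{equation}\label{eq:V}
V:=\{v\in E:\nu(v)=0\text{ for all $\nu\in E^*$ such that $\nu(Z)$ is $\sigma(Y)$-measurable}\}.
\end{equation}
Then
\[
\supp\Law(Z\,|\,Y)=Z+V\quad\text{a.s.}
\]
\end{theorem}

In other words, all that $Y$ can say with certainty about the position of $Z$ is the exact value of certain linear functionals. These values may depend on $Y$ nonlinearly, but the set of functionals is not random.

\begin{definition}
The process $X$ has the \emph{CSBP on $[0,T]$} if, for all $t_0\in[0,T)$, $f\in C_0[t_0,T]$ and $\eps>0$,
\[
\prob\big[\|Z^{t_0}-f\|<\eps\,\big|\,\FF_{t_0}\big]>0\quad\text{a.s.}
\]
A continuous process with this property has \emph{CFS on $[0,T]$}. We call $\nu\in\MM(t_0,T]$ \emph{foreseeable} if $\nu(Z^{t_0})$ is $\FF_{t_0}$-measurable.
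\end{definition}

Note that $\nu(Z^{t_0})$ is the gain from holding the deterministic position $\nu([t,T])$ at each time $t\in(t_0,T]$. The next result, proved in Section \ref{ssec:linear}, says that only foreseeable gains and unavoidable jumps can destroy the CSBP.

\begin{theorem}[General processes]\label{thm:linear}
Let $X$ have the averaging property and let $T>0$. Then $X$ has the CSBP on $[0,T]$ if and only if, for every $t_0\in[0,T)$,
\begin{equation}\label{LIN}
\text{no non-zero $\nu\in\MM(t_0,T]$ is foreseeable,}\tag{LIN}
\end{equation}
and
\begin{equation}\label{JUMP}
\prob\big[J(Z^{t_0})<\eps\,\big|\,\FF_{t_0}\big]>0\quad\text{a.s.\ for every $\eps>0$.}\tag{JUMP}
\end{equation}
In particular, for continuous $X$, CFS is equivalent to \eqref{LIN}. Under \eqref{LIN} alone, the support of $\Law(Z^{t_0}\,|\,\FF_{t_0})$ in $D_0$ is a.s.\ invariant under the addition of elements of $C_0$.
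\end{theorem}

We say that one of these conditions holds \emph{on $[0,T]$} if it holds for every $t_0\in[0,T)$. Under stationarity, \eqref{LIN} can be replaced by a condition that is much easier to verify. Define the \emph{prediction length} of $X$ by
\[
\ell:=\inf\{T>0:\FF_T=\FF_\infty\}\in[0,\infty].
\]
It is the length of observation needed to predict the whole future without error, by any measurable rule.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $X$ be a continuous real-valued process with stationary increments and the averaging property. For every $T>0$,
\[
\text{$X$ has CFS on $[0,T]$}\qquad\text{or}\qquad\FF_T=\FF_\infty.
\]
Consequently, $X$ has CFS on $[0,T]$ for all $T<\ell$ and for no $T>\ell$.

If $X$ is only c\`adl\`ag, then \eqref{LIN} holds on $[0,T]$ for all $T<\ell$ and for no $T>\ell$. Thus, for $T<\ell$, the CSBP is equivalent to \eqref{JUMP}.
\end{theorem}

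\begin{remark}\label{rem:dichotomy}
\begin{enumerate}
\item If $X$ is also self-similar, then $\ell\in\{0,\infty\}$. So a continuous self-similar process of this kind either has CFS on every interval or is determined by an arbitrarily short initial piece of its path.
\item Finite positive values of $\ell$ occur. The periodic extension of a Brownian bridge on $[0,1]$ has stationary increments and $\ell=1$.
\item Stationarity is essential. Cherny \cite{Cherny} constructs a continuous Gaussian process without CFS, none of whose increments is determined by the preceding path.
\item If $X$ is indexed by $\R$ and $\FF_t$ is generated by all increments before $t$, the proofs apply without change. Then either all the $\FF_t$ coincide, or the continuous process $X$ has CFS on every interval with respect to this filtration.
\end{enumerate}
\end{remark}

In higher dimensions it is not enough that some randomness remains; it has to remain in $d$ independent directions. Let $X'$ be a conditional copy of $X$ given $\FF_T$, and put
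\begin{equation}\label{eq:Delta}
\Delta^T(u):=X'_{T+u}-X_{T+u},\quad u\geqslant0.
\end{equation}
Let $G_T$ be the $d\times d$ matrix of functions whose columns are independent copies of $\Delta^T$. The following criterion is modelled on the determinant condition of \cite{PSY}. The matrix $G_T$, which is defined by the law of $X$ alone, takes the place of the moving average kernel.

\begin{theorem}[Multivariate case]\label{thm:multi}
Let $X$ be an $\R^d$-valued process with stationary increments and the averaging property, and let $T>0$. If
\begin{equation}\label{DET}
\prob\big[\dets(G_T)=0\text{ a.e.\ on }[0,\delta]\big]<1\quad\text{for every $\delta>0$,}\tag{DET}
\end{equation}
then \eqref{LIN} holds on $[0,T]$. Hence $X$ has the CSBP on $[0,T]$ under \eqref{JUMP}, and it has CFS on $[0,T]$ if it is continuous. If \eqref{DET} fails, then $X$ does not have the CSBP on $[0,T']$ for any $T'>T$.
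\end{theorem}

Theorems \ref{thm:dichotomy} and \ref{thm:multi} are proved in Section \ref{ssec:stationary}.

\section{Applications and examples}\label{sec:apps}

\subsection{Transaction costs}

Let $X$ be a continuous price process, and suppose that trading one unit costs $\eps$. An \emph{$\eps$-consistent price system} on $[0,T]$ consists of a probability $\mathbf{Q}\sim\prob$ and a $\mathbf{Q}$-martingale $N$ with $\sup_{t\leqslant T}|X_t-N_t|\leqslant\eps$ a.s. As in \cite{RS}, we use the usual augmentation of the filtration and allow it to be enlarged by an independent Brownian motion.

The process is \emph{sticky} if $\prob[\|Z^{t_0}\|<\eps\,|\,\FF_{t_0}]>0$ a.s.\ for all $t_0$ and $\eps$. By continuity of the paths, this property passes to the usual augmentation. A continuous sticky process has an $\eps$-consistent price system for every $\eps>0$ \cite[Lemma 2.1 and Theorem 4.1]{RS}; see \cite{BPS} for positive prices and costs proportional to the price.

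\begin{corollary}[No-arbitrage]\label{cor:ftap}
Let $X$ be a continuous $\R^d$-valued process with the averaging property, and let $T>0$. Exactly one of the following holds.
\begin{enumerate}
\item There is an $\eps$-consistent price system on $[0,T]$ for every $\eps>0$.
\item For some $t_0<T$ there is a foreseeable $\nu\in\MM(t_0,T]$ such that $\nu(Z^{t_0})$ is not a.s.\ zero.
\end{enumerate}
In case \textup{(ii)} there is an arbitrage for all sufficiently small $\eps$.
\end{corollary}

\begin{proof}
Suppose that (ii) fails, and fix $t_0$. By \eqref{eq:pair} below, Theorem \ref{thm:affine} applies to $Z^{t_0}$ and the past up to $t_0$. By separability, $V$ is the common kernel of countably many foreseeable measures, so $Z^{t_0}\in V$ a.s. The conditional support is therefore $V$, which contains $0$. Hence $X$ is sticky and (i) holds.

Suppose that (i) holds, and let $\nu$ be foreseeable. Then $\xi:=\nu(Z^{t_0})$ lies within $2\eps|\nu|$ of $\nu(N-N_{t_0})$, whose conditional $\mathbf{Q}$-expectation at time $t_0$ is zero. Since $\xi$ is known at time $t_0$, we get $|\xi|\leqslant2\eps|\nu|$ a.s.\ for every $\eps$. So (ii) fails.

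In case (ii), choose $\eta>0$ with $\prob[|\xi|>\eta]>0$. On this event hold the position $\mathrm{sgn}(\xi)\nu([t,T])$ at each time $t\in(t_0,T]$, and otherwise do not trade. The gain is $|\xi|>\eta$, and the cost is at most $2\eps|\nu|$.
\end{proof}

For a single asset with stationary log-returns, the alternative is more drastic.

\begin{corollary}
Let $X$ be continuous and as in Theorem \ref{thm:dichotomy}, and suppose that it is not a deterministic function. Consider the price $e^X$ on $[0,T]$, with proportional costs $\eps\in(0,1)$. If $T<\ell$, there is a consistent price system for every $\eps$. If $T>\ell$, there is a buy-and-hold arbitrage for every $\eps$.
\end{corollary}

\begin{proof}
For $T<\ell$, combine Theorem \ref{thm:dichotomy} with \cite{GRS,BPS}. For $T>\ell$, choose $\ell<s<t\leqslant T$ such that $X_t-X_s$ is non-degenerate. Its law has support $\R$, by Theorem \ref{thm:affine} with trivial $Y$, and it is $\FF_s$-measurable. Buy at $s$ and sell at $t$ on the event $\{X_t-X_s>\log\frac{1+\eps}{1-\eps}\}$.
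\end{proof}

\subsection{Gaussian processes}

Let $X$ be a continuous, centred, real-valued Gaussian process with stationary increments. Its spectral measure $\mu$ is the symmetric measure with $\int(1+\lambda^2)^{-1}\mu(\ud\lambda)<\infty$ and
\[
\E[X_sX_t]=\int_\R e_s(\lambda)\overline{e_t(\lambda)}\,\mu(\ud\lambda),\qquad e_t(\lambda):=\int_0^te^{i\lambda u}\,\ud u.
\]
Write $\widehat\psi(\lambda):=\int e^{i\lambda u}\psi(u)\,\ud u$. The \emph{exponential type} of $\mu$ is
\[
\mathrm{type}(\mu):=\inf\big\{T>0:\{\widehat\psi:\psi\in C_c^\infty(0,T)\}\text{ is dense in }L^2(\mu)\big\}.
\]
Its role in linear prediction goes back to Krein; see \cite{DM}. Poltoratski \cite{Poltoratski} has expressed it directly in terms of $\mu$.

\begin{corollary}[Gaussian case]\label{cor:gauss}
The process $X$ has CFS on $[0,T]$ for all $T<\mathrm{type}(\mu)$ and for no $T>\mathrm{type}(\mu)$. In particular, it has CFS on every interval if and only if $\mu$ has infinite type.
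\end{corollary}

\begin{proof}
We recall why $\ell=\mathrm{type}(\mu)$. For an interval $I$, let $H_I$ be the closure in $L^2(\mu)$ of $\{\widehat\psi:\psi\in C_c^\infty(I)\}$. This is the closed span of the functions $e_t-e_s$ with $s,t\in I$, and $H_\R=L^2(\mu)$. Conditional expectations are linear for Gaussian variables, so $\FF_T=\FF_\infty$ if and only if $H_{(0,T)}=H_{(0,\infty)}$.

The unitary map $g(\lambda)\mapsto e^{i\lambda T}g(-\lambda)$ preserves $H_{(0,T)}$ and takes $H_{(0,\infty)}$ to $H_{(-\infty,T)}$. Hence the last equality is equivalent to $H_{(0,T)}=L^2(\mu)$. Now apply Theorem \ref{thm:dichotomy}.
\end{proof}

Unlike the sufficient condition of \cite{GSZ}, this criterion does not require $\mu$ to have an absolutely continuous part. We use it for purely atomic measures in Section \ref{ssec:harmonizable}.

\subsection{Integrals with a part that starts late}

For many processes of the form \eqref{eq:integral}, the value $\ell=\infty$ can be read off from the integrand. Here $X$ and $M$ are real-valued and $M$ is not deterministic.

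\begin{prop}\label{prop:late}
Let $X$ be given by \eqref{eq:integral}. Suppose that for every $T>0$ there are a measurable set $A_T\subset A$ and a time $t>T$ such that $f_s=0$ on $A_T$ for all $s\leqslant T$, while $\varrho(A_T\cap\{f_t\neq0\})>0$. Then $\ell=\infty$. If, in addition, $X$ is continuous with stationary increments and \eqref{SCALE} holds, then $X$ has CFS on every interval.
\end{prop}

\begin{proof}
Let $\mathscr{G}$ be generated by the restriction of $M$ to $A\setminus A_T$. Then $\FF_T\subset\mathscr{G}$. The variable $X_t$ is the sum of a $\mathscr{G}$-measurable term and of $\int_{A_T}f_t\,\ud M$, which is non-degenerate and independent of $\mathscr{G}$. Hence $X_t$ is not $\FF_T$-measurable. The last claim follows from Lemma \ref{lem:scale} and Theorem \ref{thm:dichotomy}.
\end{proof}

\begin{example}
\begin{enumerate}
\item A causal mixed moving average has $A=A'\times\R$, $\varrho=\varrho'\otimes\mathrm{Leb}$ and $f_t(v,s)=\varphi(v,t-s)-\varphi(v,-s)$, where $\varphi(v,u)=0$ for $u<0$. If $\varphi$ is not a.e.\ zero, we may take $A_T=A'\times(T,\infty)$.
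\item The local time fractional stable motion of Cohen and Samorodnitsky \cite{CS} is continuous and has stationary increments. It is not a mixed moving average. Here $A=\Omega'\times\R$, where $\Omega'$ carries a fractional Brownian motion $B$, and $f_t(\omega',x)$ is the local time of $B(\omega')$ at $x$ up to time $t$. Taking $A_T=\{(\omega',x):|x|>\max_{s\leqslant T}|B_s(\omega')|\}$, we obtain CFS for all $\alpha\in[1,2)$.
\end{enumerate}
\end{example}

\subsection{Linear fractional motions}

Let $L\neq0$ be a two-sided real L\'evy process with $L_0=0$, $\E[L_1]=0$ and $\E[|L_1|^p]<\infty$ for some $p\in(1,2]$. For $0<\gamma<1-1/p$ and $(c_+,c_-)\neq(0,0)$, define
\begin{equation}\label{eq:flm}
X_t:=\int_\R\big(\varphi(t-s)-\varphi(-s)\big)\,\ud L_s,\qquad
\varphi(u):=\begin{cases}c_+u^\gamma,&u\geqslant0,\\ c_-|u|^\gamma,&u<0.\end{cases}
\end{equation}
This family contains fractional L\'evy processes \cite{Marquardt}, and linear fractional $\alpha$-stable motions with $1<\alpha<2$ and $H=\gamma+1/\alpha<1$. The process is causal when $c_-=0$. For Brownian $L$, all choices of $(c_+,c_-)$ give a multiple of fractional Brownian motion. Without a Gaussian part, both sides of the dichotomy occur.

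\begin{prop}\label{prop:flm}
If $c_-\neq0$ and $L$ has no Gaussian part, then $\ell=0$. In all other cases $\ell=\infty$, and $X$ then has CFS on every interval provided that the L\'evy measure of $L$ satisfies \eqref{SCALE}. In particular, a linear fractional $\alpha$-stable motion with $1<\alpha<2$ and $1/\alpha<H<1$ has CFS if and only if $c_-=0$.
\end{prop}

For noise of finite activity and $c_+=c_-$, the first assertion was obtained by Zhao \cite[Theorem 20.23]{Zhao}. That the jumps of $L$ can be seen in the path of $X$ goes back to Takashima \cite{Takashima}; see also \cite{MP}. The moment argument below is the classical one for Riesz potentials \cite{Riesz}.

\begin{proof}
Fix $\beta\in(1/p,1-\gamma)$. By Doob's inequality and the Borel--Cantelli lemma, $|L_s|=O(|s|^\beta)$ a.s.\ as $|s|\to\infty$. Integration by parts gives the continuous version
\begin{equation}\label{eq:pathwise}
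X_t=\int_\R\big(\varphi'(t-s)-\varphi'(-s)\big)L_s\,\ud s,
\end{equation}
where the integral converges absolutely.

If $c_-=0$, then $\ell=\infty$ by Proposition \ref{prop:late}. If $L$ has a Gaussian part, then $X$ is the sum of a non-zero multiple of fractional Brownian motion and an independent process. The former has CFS \cite{GRS}, so $X_{T+1}$ is not determined by $\FF_T$ even if the latter is revealed. Again $\ell=\infty$. The statement on CFS follows from Lemma \ref{lem:scale} and Theorem \ref{thm:dichotomy}.

Now let $c_-\neq0$, let $L$ have no Gaussian part, and fix $T>0$. Put $w(u):=\varphi'(-1-u)-\varphi'(-u)$. Then $|w(u)|(1+|u|^\beta)$ is integrable, and $\int_0^\infty w=c_-=-\int_{-\infty}^0w$. Substituting $s=t+hu$ in \eqref{eq:pathwise} and using dominated convergence, we find that for every $t$,
\begin{equation}\label{eq:jumps}
h^{-\gamma}(X_{t-h}-X_t)=\int_\R w(u)L_{t+hu}\,\ud u\longrightarrow c_-(L_t-L_{t-}),\quad h\downarrow0.
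\end{equation}

Let $L'$ be a conditional copy of $L$ given $\FF_T$, and define $X'$ from $L'$ by \eqref{eq:pathwise}. Then $X'=X$ on $[0,T]$. By \eqref{eq:jumps}, $L$ and $L'$ have the same jumps in $(0,T)$. There is no Gaussian part, so the L\'evy--It\^o decomposition shows that $N:=L'-L$ vanishes on $[0,T)$.

We may therefore differentiate the identity $X'_t-X_t=0$ under the integral sign, $n+1$ times, at $t=T/2$. This gives
\[
\int_{\{|u|\geqslant T/2\}}u^{-n}\,\varphi''(u)N_{T/2-u}\,\ud u=0,\quad n=0,1,2,\dots,
\]
because $\varphi^{(n+2)}(u)$ is a non-zero constant multiple of $u^{-n}\varphi''(u)$. The finite measure $\varphi''(u)N_{T/2-u}\,\ud u$ thus has a compactly supported image under $u\mapsto1/u$, all of whose moments vanish. By Weierstrass's theorem it is zero. Hence $N=0$ a.e.\ on $(0,\infty)$ and $c_+N=0$ a.e.\ on $(-\infty,0)$. By \eqref{eq:pathwise}, $X'_t=X_t$ for all $t\geqslant0$, that is, $\FF_T=\FF_\infty$.
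\end{proof}

\subsection{Harmonizable fractional stable motion}\label{ssec:harmonizable}

For $\alpha\in(0,2)$ and $H\in(0,1)$, let
\[
X_t:=\mathrm{Re}\int_\R\frac{e^{i\lambda t}-1}{|\lambda|^{H+1/\alpha}}\,M(\ud\lambda),
\]
where $M$ is an isotropic complex $\alpha$-stable random measure with Lebesgue control measure \cite[Section 7.7]{ST}. This process has a continuous version \cite{KM}. Every part of the noise acts at all times, so Proposition \ref{prop:late} does not apply.

\begin{corollary}
Harmonizable fractional stable motion has CFS on every interval.
\end{corollary}

\begin{proof}
Let $\{(r_j,\lambda_j)\}$ be a Poisson process on $(0,\infty)\times\R$ with intensity $r^{-1-\alpha}\ud r\,\ud\lambda$, and let $g_j$ be independent standard complex Gaussian variables. Up to a constant factor, $X$ has the law of
\[
\sum_jr_j|\lambda_j|^{-H-1/\alpha}\,\mathrm{Re}\big(g_j(e^{i\lambda_jt}-1)\big).
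\]
Given the Poisson process, this is a continuous Gaussian process with stationary increments. Its spectral measure $\mu$ has atoms at $\pm\lambda_j$, of mass proportional to $r_j^2|\lambda_j|^{2-2H-2/\alpha}$.

Fix $\delta>0$. Each interval $[\delta k-\delta/5,\delta k+\delta/5]$, $k\in\mathbb{Z}$, contains some $\lambda_j$. The probability that it contains none with $r_j\geqslant(2+|k|)^{-1}$ is $\exp(-C(2+|k|)^\alpha)$ for a constant $C>0$, and this is summable in $k$. By the Borel--Cantelli lemma, $\mu$ a.s.\ satisfies the hypothesis of Lemma \ref{lem:type}, so it has infinite type. Corollary \ref{cor:gauss} gives CFS conditionally on the Poisson process, and the tower property removes this conditioning.
\end{proof}

\subsection{Supports in the Skorokhod space}

The last statement of Theorem \ref{thm:linear} reduces the description of the whole conditional support to a question about jumps.

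\begin{corollary}\label{cor:skorokhod}
Let $X$ have the averaging property and satisfy \eqref{LIN} at $t_0$. Suppose that the jumps of $X$ in $(t_0,T]$ form a Poisson process with intensity $\ud t\,\Gamma(\ud x)$ that is independent of $\FF_{t_0}$. Then the support $S$ of $\Law(Z^{t_0}\,|\,\FF_{t_0})$ consists a.s.\ of those $z\in D_0$ that are continuous at $T$ and whose jumps all belong to $\supp\Gamma$.
\end{corollary}

\begin{proof}
The set described is closed and contains $Z^{t_0}$ a.s., so it contains $S$. Conversely, take $z$ in this set and $\eps>0$ different from all jump sizes of $z$. Let $s$ be the step function formed by the jumps of $z$ larger than $\eps$. By \eqref{eq:interpolate}, $\|z-s-g\|\leqslant3\eps$ for some $g\in C_0$.

With positive conditional probability, $X$ has exactly one jump in each of any prescribed small neighbourhoods, in time and size, of the jumps of $s$, and no other jump of size at least $\eps$. So $S$ contains a path $z'$ with such jumps. Define $s'$ and $g'$ from $z'$ in the same way. Then $z'-g'+g\in S$, and this path is within $3\eps$ of $s'+g$. As the neighbourhoods shrink, $s'+g\to s+g$ in $D_0$. Hence the distance from $z$ to $S$ is at most $6\eps$.
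\end{proof}

As an example, take a real-valued causal moving average as in \cite[Theorem 2.9]{PSY}. Suppose that its kernel $\varphi$ is continuous on $[0,\infty)$ with $\varphi(0)\neq0$, and that the L\'evy measure of the driver $L$ satisfies \eqref{SCALE} and has support $\R$. Integration by parts shows that the jumps of $X$ are those of $\varphi(0)L$. Proposition \ref{prop:late} and Theorem \ref{thm:dichotomy} give \eqref{LIN}. So the conditional support contains every path in $D_0$ that is continuous at $T$. No process without fixed jumps can have a larger support.

\subsection{Two counterexamples}

The first example shows that the range $\alpha\geqslant1$ is sharp.

\begin{example}\label{ex:small-alpha}
Let $0<\alpha<1$. Let $U^1,U^2,\dots$ be independent, symmetric, stationary c\`adl\`ag processes with values $\pm1$. Each changes sign at the points of a stationary renewal process whose gaps are uniform on $[1,2]$. Let $\Gamma_1<\Gamma_2<\dots$ be the arrival times of an independent standard Poisson process, and put
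\[
X_t:=\sum_j\Gamma_j^{-1/\alpha}\int_0^tU^j_s\,\ud s.
\]
This is a symmetric $\alpha$-stable process with stationary increments \cite[Section 1.4]{ST}. It is Lipschitz with constant $K:=\sum_j\Gamma_j^{-1/\alpha}<\infty$.

The right derivative of $X$ jumps by $\pm2\Gamma_j^{-1/\alpha}$ when $U^j$ changes sign, and a.s.\ no two of the $U^j$ change sign simultaneously. Each of them changes sign in $(0,2]$. Hence $K$ is $\FF_3$-measurable, and the conditional support of $X_T-X_3$ is bounded. So $X$ does not have CFS on $[0,T]$ for any $T>3$.

On the other hand, the largest jumps of the derivative reveal the sign changes of $U^1$. For any $T$, the gap between the first two of these after time $T$ is non-degenerate and independent of $\FF_T$. Thus $\ell=\infty$, and the conclusions of Theorems \ref{thm:affine} and \ref{thm:dichotomy} both fail.
\end{example}

The second example shows that \eqref{JUMP} does not follow from $\ell=\infty$.

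\begin{example}
Let $L$ be a two-sided Cauchy process and $X_t:=L_t-L_{t-1}+L_{-1}$. Then $\ell=\infty$ by Proposition \ref{prop:late}. Almost surely, no two jump times of $L$ differ by one. So if $X$ jumps at some $s\in(1,2)$ and not at $s-1$, then $L$ jumps at $s$, and $X$ is certain to make the opposite jump at $s+1$. Hence \eqref{JUMP} fails for $t_0=2$ and $T=3$.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:affine}}\label{ssec:affine}

We prove the main lemma in two settings at once. In the first, $E=E_0$ is a separable Banach space. In the second, $E=D_0$ and $E_0=C_0$, and the random path $Z$ has no fixed discontinuities. In both settings the metric of $E$ is dominated by $\|\cdot\|$, translations by elements of $E_0$ are homeomorphisms of $E$, and each $\nu\in E_0^*$ acts on $E$.

The strong law of large numbers holds in the norm $\|\cdot\|$ for bounded, independent and identically distributed elements of $E$. In the first setting this is Mourier's theorem \cite[Corollary 7.10]{LT}. In the second it is due to Ranga Rao \cite{Rao}, with the expectation taken pointwise.

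\begin{lemma}\label{lem:shift}
In either setting, let $(Y,Z)$ be a random element of $\R^\N\times E$ with the averaging property, and let $S(Y):=\supp\Law(Z\,|\,Y)$. Define $V\subset E_0$ by \eqref{eq:V}, with $E_0$ in place of $E$. Then $S(Y)+V=S(Y)$ a.s.
\end{lemma}

\begin{proof}
Fix a regular conditional law $\kappa(y,\cdot)$ of $Z$ given $Y=y$. Let $S(y)$ be its support, and let $\rho(y,z)$ be the distance from $z$ to $S(y)$. We have $\rho(y,z)<r$ exactly when $\kappa(y,\cdot)$ charges the open ball of radius $r$ around $z$. Moreover,
\[
|\rho(y,z)-\rho(y,z')|\leqslant\|z-z'\|.
\]
Hence $\rho$ is jointly measurable, and $\rho(Y,Z)=0$ a.s.

Let $Z'$ be a conditional copy of $Z$ given $Y$, and put $\Delta:=Z'-Z$. The law of $\Delta$ is symmetric. For each Borel set $B\subset E$ that is bounded in $\|\cdot\|$, define
\[
v_B:=\E[\Delta\mathbf{1}_B(\Delta)].
\]
Then $v_{-B}=-v_B$ and $v_B\in E_0$. In the second setting, the continuity of $v_B$ follows from bounded convergence, since $\Delta$ has no fixed discontinuities.

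\emph{Step 1: Resampling.} Let $c$, $a_n$, $m_n$ and $R^n$ be as in \eqref{AVG}. Fix $B$ and $\lambda\in(0,c]$. We claim that
\begin{equation}\label{eq:claim}
\rho(Y,Z+\lambda v_B)=0\quad\text{a.s.}
\end{equation}
Take independent copies $(Y^i,Z^i,Z'^i)$, $i\leqslant m_n$, of $(Y,Z,Z')$, independent also of $R^n$. Put $\Delta^i:=Z'^i-Z^i$ and
\[
(\widehat Y,\widehat Z):=a_n\sum_{i\leqslant m_n}(Y^i,Z^i)+R^n.
\]
This pair has the law of $(Y,Z)$. For a deterministic set $I\subset\{1,\dots,m_n\}$, replace $Z^i$ by $Z'^i$ for all $i\in I$. This changes neither the law of the sum nor its first component. Therefore
\begin{equation}\label{eq:subset}
\rho\Big(\widehat Y,\widehat Z+a_n\sum_{i\in I}\Delta^i\Big)=0\quad\text{a.s.}
\end{equation}
There are only finitely many sets $I$. So \eqref{eq:subset} holds for all of them outside a single null set, and we are free to choose $I$ after looking at the $\Delta^i$.

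Put $k_n:=\lfloor\lambda/a_n\rfloor\leqslant m_n$ and choose $I:=\{i\leqslant k_n:\Delta^i\in B\}$. Then
\[
\rho(\widehat Y,\widehat Z+\lambda v_B)\leqslant\Big\|a_n\sum_{i\leqslant k_n}\Delta^i\mathbf{1}_B(\Delta^i)-\lambda v_B\Big\|\quad\text{a.s.}
\]
Since $k_n\to\infty$ and $a_nk_n\to\lambda$, the right-hand side tends to zero in probability, by the law of large numbers. For every $n$, the left-hand side has the law of $\rho(Y,Z+\lambda v_B)$. This proves \eqref{eq:claim}.

\emph{Step 2: Invariance.} By \eqref{eq:claim}, for almost every $y$ we have $z+\lambda v_B\in S(y)$ for $\kappa(y,\cdot)$-almost every $z$. Such points $z$ are dense in the closed set $S(y)$. Hence $\lambda v_B$ belongs to
\[
V_1:=\{v\in E_0:S(Y)+v\subset S(Y)\text{ a.s.}\}.
\]
The set $V_1$ is closed in norm and closed under addition. It contains $\pm\lambda v_B$ for all $\lambda\in(0,c]$ and all $B$. It therefore contains the closed linear span $V_2$ of the vectors $v_B$. Using a countable dense subset of $V_2$, we obtain $S(Y)+V_2=S(Y)$ outside a single null set.

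\emph{Step 3: Identification of the subspace.} For $\nu\in E_0^*$ we have $\nu(v_B)=\E[\nu(\Delta)\mathbf{1}_B(\Delta)]$. Taking $B=\{z:\|z\|\leqslant k,\ \pm\nu(z)>0\}$ with $k\in\N$, we see that $\nu$ annihilates $V_2$ if and only if $\nu(\Delta)=0$ a.s. This holds if and only if $\nu(Z)$ is $\sigma(Y)$-measurable. By the Hahn--Banach theorem, $V_2=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Since $Z\in S(Y)$ a.s., Lemma \ref{lem:shift} gives $Z+V\subset S(Y)$ a.s. For the converse, note that $E\setminus V$ is covered by the open sets $\{\nu\neq0\}$, where $\nu$ ranges over the functionals in \eqref{eq:V}. By separability, countably many of these sets suffice. Each such $\nu$ satisfies $\nu(Z'-Z)=0$ a.s., so $Z'\in Z+V$ a.s. This means that $\kappa(Y,Z+V)=1$ a.s. As $Z+V$ is closed, it contains $S(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\label{ssec:linear}

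We first transfer \eqref{AVG} to the path space. Fix $t_0<T$ and a countable dense set $Q\subset[0,T]$ containing $t_0$ and $T$, and restrict \eqref{AVG} to $Q$. The restrictions to $Q$ of c\`adl\`ag paths form a Borel subset of $(\R^d)^Q$, on which the extension map is measurable. So the right-hand side of \eqref{AVG} a.s.\ extends to a c\`adl\`ag path. The same is true of the copies of $X$, and hence of $R^n$. The argument also applies with ``continuous'' in place of ``c\`adl\`ag''. It follows that
\begin{equation}\label{eq:pair}
(Y,Z):=\big((X_q)_{q\in Q,\,q\leqslant t_0},\,Z^{t_0}\big)\quad\text{has the averaging property}
\end{equation}
with $Z$ in $D_0$, or in $C_0$ if $X$ is continuous. Clearly $\sigma(Y)=\FF_{t_0}$.

Suppose that \eqref{LIN} holds. Then $V=C_0$, and Lemma \ref{lem:shift} shows that $S(Y)+C_0=S(Y)$ a.s. This is the last statement of the theorem.

Suppose that \eqref{JUMP} holds as well, and fix $f\in C_0$ and $\eps>0$. Almost surely, the conditional law charges $\{J<\eps\}$, so $S(Y)$ contains a path $z$ with $J(z)<\eps$. Choose $g\in C_0$ as in \eqref{eq:interpolate}. Then $z-g+f$ lies in $S(Y)$ and in the open set $\{w\in D_0:\|w-f\|<4\eps\}$. This set therefore has positive conditional probability, which proves the CSBP.

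Conversely, suppose that $X$ has the CSBP. Taking $f=0$ gives \eqref{JUMP}, because $J(z)\leqslant2\|z\|$. If $\nu$ is foreseeable, then the CSBP forces $|\nu(Z^{t_0})-\nu(f)|\leqslant\eps|\nu|$ a.s.\ for every $f\in C_0$ and $\eps>0$. Thus $\nu(f)$ does not depend on $f$, and $\nu=0$. \qed

\subsection{Proofs of Theorems \ref{thm:dichotomy} and \ref{thm:multi}}\label{ssec:stationary}

Stationarity turns a single foreseeable measure into a convolution equation for the process $\Delta^T$ of \eqref{eq:Delta}.

\begin{lemma}\label{lem:equation}
Let $X$ have stationary increments, and suppose that \eqref{LIN} fails on $[0,T]$. Then there are $\delta>0$ and a bounded deterministic function $g:[0,\delta]\to\R^d$, with $0\in\esssupp g_i$ for some $i$, such that
\begin{equation}\label{eq:convolution}
\sum_{i=1}^dg_i*\Delta^T_i=0\quad\text{on $[0,\delta]$, a.s.}
\end{equation}
\end{lemma}

\begin{proof}
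Let $\nu\in\MM(t_0,T]$ be non-zero and foreseeable. Let $\tau$ be the largest point of its support, and put $\delta:=\tau-t_0>0$. By stationarity, for each $s\geqslant0$ the variable
\[
\xi_s:=\int\langle X_{t+s}-X_{t_0+s},\nu(\ud t)\rangle
\]
is a.s.\ a measurable function of the increments of $X$ over $[s,t_0+s]$.

Take $s=T-\tau+h$ with $h\in[0,\delta]$. Then $t_0+s\leqslant T$, so $\xi_s$ is $\FF_T$-measurable. It therefore takes the same value for $X$ and for the conditional copy $X'$. These two processes agree on $[0,T]$, and $t+s=T+h-(\tau-t)$. If $\check\nu$ denotes the image of $\nu$ under $t\mapsto\tau-t$, we obtain
\[
\int_{[0,h]}\langle\Delta^T(h-u),\check\nu(\ud u)\rangle=0\quad\text{a.s.}
\]
By Fubini's theorem, this holds a.s.\ for almost every $h\in[0,\delta]$. Integrating in $h$ gives \eqref{eq:convolution} with $g(u):=\check\nu([0,u])$. Finally, $g$ is right-continuous and $0\in\supp\check\nu$. So $g$ does not vanish a.e.\ on any neighbourhood of zero.
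\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Suppose that \eqref{LIN} fails on $[0,T]$. By Lemma \ref{lem:equation} and Titchmarsh's theorem (Theorem \ref{thm:titchmarsh}), almost surely $\Delta^T=0$ a.e.\ on $[0,\delta]$. By right-continuity, $\Delta^T=0$ on $[0,\eta]$, where $\eta:=\delta/2$. This means that $\FF_{T+\eta}=\FF_T$.

By stationarity, for every $s\geqslant0$ the increments of $X$ over $[s,s+T+\eta]$ are then determined by those over $[s,s+T]$. Hence $\FF_{s+T+\eta}=\FF_{s+T}$ for all $s\geqslant0$, and induction gives $\FF_\infty=\FF_T$.

Thus \eqref{LIN} holds on $[0,T]$ whenever $\FF_T\neq\FF_\infty$, and in particular for $T<\ell$. If $T>\ell$ and $t_0\in(\ell,T)$, then every $\nu\in\MM(t_0,T]$ is foreseeable. All the assertions now follow from Theorem \ref{thm:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Suppose that \eqref{LIN} fails on $[0,T]$. Applying Lemma \ref{lem:equation} to each column of $G_T$, we get $G_T^\top*g=0$ on $[0,\delta]$ a.s. By Lemma \ref{lem:det}, $\dets(G_T)=0$ a.e.\ on $[0,\delta]$ a.s., so \eqref{DET} fails. Together with Theorem \ref{thm:linear}, this proves the first part.

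Conversely, suppose that \eqref{DET} fails, and let $T'>T$. Call $r\in\{1,\dots,d\}$ \emph{degenerate} if there is $\delta>0$ such that, a.s., all $r\times r$ convolution minors of the first $r$ columns of $G_T$ vanish a.e.\ on $[0,\delta]$. By assumption, $d$ is degenerate. Let $r$ be the smallest degenerate number, with a corresponding $\delta\leqslant T'-T$.

If $r=1$, then $\Delta^T=0$ a.e.\ on $[0,\delta]$, and every measure on $(T,T+\delta]$ with a bounded density is foreseeable.

If $r\geqslant2$, then $r-1$ is not degenerate. The columns are independent, so by Fubini's theorem we can fix deterministic c\`adl\`ag functions $v_1,\dots,v_{r-1}$ with two properties. First, some $(r-1)\times(r-1)$ minor of $[v_1,\dots,v_{r-1}]$ does not vanish a.e.\ on $[0,\delta]$. Second, all $r\times r$ minors of $[v_1,\dots,v_{r-1},\Delta^T]$ vanish on $[0,\delta]$ a.s.; being continuous, they vanish at $\delta$ too. Add one row to the rows of the non-vanishing minor, and expand the resulting $r\times r$ minor along its last column. This gives $\sum_ig_i*\Delta^T_i=0$ on $[0,\delta]$ a.s., where the $g_i$ are bounded, deterministic and not all a.e.\ zero on $[0,\delta]$. Evaluating at $\delta$ shows that
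\[
\nu(\ud t):=g(T+\delta-t)\mathbf{1}_{(T,T+\delta]}(t)\,\ud t
\]
gives the same gain for $X$ and for $X'$. So $\nu$ is non-zero and foreseeable at time $T$.

In both cases \eqref{LIN} fails on $[0,T']$, and by Theorem \ref{thm:linear} so does the CSBP.
\end{proof}

\appendix

\section{Titchmarsh's theorem and convolution determinants}\label{app:conv}

We use the following form of the convolution theorem.

\begin{theorem}[Titchmarsh \cite{Titchmarsh}]\label{thm:titchmarsh}
Let $f,g\in L^1([0,\delta])$ with $0\in\esssupp g$. If $f*g=0$ a.e.\ on $[0,\delta]$, then $f=0$ a.e.\ on $[0,\delta]$.
\end{theorem}

Convolution is associative, commutative and bilinear, so convolution determinants obey the usual cofactor expansions \cite[Lemma A.3]{PSY}. The next lemma is the adjugate argument of \cite[Appendix A]{PSY}, with the roles of the matrix and the vector exchanged.

\begin{lemma}\label{lem:det}
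Let $G$ be a $d\times d$ matrix and $g$ a $d$-vector of functions in $L^1([0,\delta])$, with $0\in\esssupp g_i$ for some $i$. If $G^\top*g=0$ a.e.\ on $[0,\delta]$, then $\dets(G)=0$ a.e.\ on $[0,\delta]$.
\end{lemma}

\begin{proof}
For $d=1$ this is Theorem \ref{thm:titchmarsh}. For $d\geqslant2$, convolve the equation with the matrix of convolution cofactors of $G$. This gives $\dets(G)*g_i=0$ a.e.\ on $[0,\delta]$ for every $i$, and Theorem \ref{thm:titchmarsh} applies again.
\end{proof}

\section{Atomic measures of infinite type}\label{app:type}

Much finer results of the following kind can be found in \cite{Poltoratski}. The case that we need has a short direct proof.

\begin{lemma}\label{lem:type}
Let $\mu$ be a spectral measure. Suppose that for arbitrarily small $\delta>0$ there are $N>0$ and points $\lambda_k$, $k\in\mathbb{Z}$, such that $|\lambda_k-\delta k|\leqslant\delta/5$ and $\mu(\{\lambda_k\})\geqslant(2+|k|)^{-N}$. Then $\mathrm{type}(\mu)=\infty$.
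\end{lemma}

\begin{proof}
Fix $T>0$ and choose such a $\delta$ with $2\pi/\delta>T+3$. By Kadec's $1/4$ theorem \cite[Chapter 1]{Young}, the functions $e^{i\lambda_kt}$ form a Riesz basis of $L^2(-1,-1+2\pi/\delta)$. Expand $\mathbf{1}_{(T+1,T+2)}=\sum_kb_ke^{i\lambda_kt}$ in this basis, with $(b_k)$ square-summable and non-zero. Choose $\chi\in C_c^\infty(-1,1)$ such that $b_k\widehat\chi(\lambda_k)\neq0$ for some $k$.

For $\psi\in C_c^\infty(0,T)$, the convolution of $\psi$ and $\chi$ on $\R$ is supported in $(-1,T+1)$. Integrating it against the expansion gives
\[
\sum_kb_k\widehat\chi(\lambda_k)\widehat\psi(\lambda_k)=0.
\]
Let $h$ equal $b_k\widehat\chi(\lambda_k)/\mu(\{\lambda_k\})$ at each $\lambda_k$ and zero elsewhere. Since $\widehat\chi$ decays faster than any power, $h\in L^2(\mu)$. The function $\overline h$ is non-zero and orthogonal to every $\widehat\psi$. Hence $\mathrm{type}(\mu)\geqslant T$.
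\end{proof}

\end{document}
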